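\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}

\title[Absence of percolation in two-nearest neighbor graphs]
{A short proof of absence of percolation in bidirectional two-nearest neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join two points of a marked point process if each is among the two nearest neighbors of
the other, where nearness may depend on the marks. Jahnel and T\'obi\'as proved that this
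graph does not percolate if the process is stationary, nonequidistant, deletion-tolerant
and of finite intensity. We give a short, self-contained proof. Apart from a
mass-transport count, it consists of an induction on the rank that a point of an infinite
path assigns to the point two steps further along. The induction step deletes a single point.
\end{abstract}

\maketitle

\section{Introduction}

The study of percolation on point processes goes back to Gilbert~\cite{G61}, who joined
the points of a planar Poisson point process (PPP) that lie within a fixed distance of
each other. H\"aggstr\"om and Meester~\cite{HM96} instead joined every point to its $k$
nearest neighbors. Keeping only the edges chosen by both endpoints gives the
\emph{bidirectional $k$-nearest neighbor graph} of Balister and Bollob\'as~\cite{BB13},
whose degrees are at most $k$. Their Monte Carlo computations suggest that, for the planar
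PPP, this graph has an infinite connected component, or \emph{percolates}, exactly when
$k\ge5$.

Bounded degrees also occur in the signal-to-interference graphs of~\cite{DBT05}. For such
graphs on Cox point processes, Jahnel and T\'obi\'as~\cite{JT22} excluded percolation when
the degree bound is two. In~\cite{JT23} they carried their method over to bidirectional
two-nearest neighbor graphs, with a mark-dependent notion of nearness, on stationary
processes that are \emph{deletion-tolerant} in the sense of Holroyd and Soo~\cite{HS13}.
They rule out one-sided infinite paths by mass transport, and then design a finite set of
points whose removal would create one. For the PPP with the Euclidean distance, Basdevant,
Coupier, Gou\'er\'e and Th\'eret~\cite{BCGT26} recently gave another proof, which also
covers $k_1$-th and $k_2$-th nearest neighbors. It rests on a trapping theorem for a
random walk, obtained by renormalization.

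In this note we give a simpler proof of the general result \cite[Theorem~2.5]{JT23}. From
\cite{JT22,JT23} we keep the mass-transport step and the idea of combining it with
deletions, which preserve edges. The rest is replaced by the following observation. On a
two-sided infinite path
\[ \cdots - t - u - v - w - \cdots, \]
the point $u$ ranks $t$ ahead of $w$. Deleting $t$ therefore moves $w$ up one place in the
list of $u$, and it leaves the infinite path $u,v,w,\dots$ intact. So there can be no
smallest rank of $w$ that occurs with positive probability.

Section~\ref{sec-model} fixes the setting and states the theorem, and
Section~\ref{sec-proof} contains the entire proof. In Section~\ref{sec-discussion} we
compare it with the original one and examine two conventions of the setting.

\section{Model definition and main result}\label{sec-model}

Fix $d\ge1$, a norm $\|\cdot\|$ on $\R^d$, a measurable mark space $M$ and a measurable
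\emph{ordering function} $f\colon[0,\infty)\times M\to[0,\infty)$. In \cite{JT23}, $f$ is
also required to be monotone in its first variable, which we will not need.

A set $x\subset\R^d$ is \emph{nonequidistant} if its points have distinct norms and its
two-element subsets have distinct diameters. Let $\mathbf N$ be the space of marked
configurations $\x=\{(v,q_v)\colon v\in x\}$, $q_v\in M$, with $x$ infinite, locally
finite and nonequidistant, equipped with the evaluation $\sigma$-field. For $t\in x$, we
write $\x\setminus t$ for the configuration obtained by deleting $t$ and its mark.

\begin{defn}\label{defn-graph}
Let $\x\in\mathbf N$ and $u\in x$. Order the points $w\in x\setminus\{u\}$
lexicographically by
\[ \big(f(\|w-u\|,q_w),\ \|w-u\|\big), \]
and say that $u$ \emph{prefers} earlier points to later ones. The \emph{rank} $r_\x(u,w)$
is one plus the number of points that $u$ prefers to $w$. The graph $g_{2,f}(\x)$ has
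vertex set $x$, and distinct points $u,w$ are adjacent if $r_\x(u,w)\le2$ and
$r_\x(w,u)\le2$. Its connected components are called \emph{clusters}.
\end{defn}

All degrees are at most two, and $f(s,q)=s$ gives the bidirectional two-nearest neighbor
graph.

As in \cite[Section~3]{JT23}, a nonequidistant marked point process $\X$ is a random
element of $\mathbf N$. We denote its set of locations by $X$ and its intensity by
$\lambda=\E[\#(X\cap[0,1)^d)]$. The process is \emph{deletion-tolerant} if, for every
random point $T$ with $T\in X$ almost surely, the law of $\X\setminus T$ is absolutely
continuous with respect to that of $\X$.

We make two conventions of \cite{JT23} explicit. First, the graph is defined there by
listing all points other than $u$ as its first, second, third, \dots\ nearest neighbor, so
all ranks in $\X$ are taken to be finite. Section~\ref{sec-ranks} shows that the theorem
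also holds without this convention. Second, stationarity means that the law of the
\emph{marked} process is translation invariant, as in the introduction of \cite{JT23}.
Section~\ref{sec-marks} shows that the theorem has to be read in this way.

\begin{theorem}[{\cite[Theorem 2.5]{JT23}}]\label{thm-main}
Let $\X$ be a stationary, nonequidistant and deletion-tolerant marked point process of
finite intensity, and let $f$ be an ordering function. Then
\[ \P\big(g_{2,f}(\X)\text{ percolates}\big)=0. \]
\end{theorem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We first show that infinite clusters have no endpoint, and then carry out the induction on
the rank. All sets of configurations below are measurable, since they are described by
countably many conditions on the points listed in order of increasing norm.

The first step is a standard use of mass transport \cite{BLPS99}. It corresponds to
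\cite[Lemma~3.1]{JT23}, and we prove it by summing over cubes as in
\cite[Section~2]{DHP11}.

\begin{lemma}\label{lem-twosided}
Almost surely, every infinite cluster of $g_{2,f}(\X)$ is a two-sided infinite path.
\end{lemma}

\begin{proof}
Since degrees are at most two, an infinite cluster is a one-sided or a two-sided infinite
path. For $a,b\in\Z^d$, put $Q_a=a+[0,1)^d$, and let $m(a,b)$ be the expected number of
points in $Q_a$ whose cluster is a one-sided infinite path with endpoint in $Q_b$. By
stationarity,
\begin{equation}\label{eq-transport}
\sum_{a\in\Z^d}m(a,0)=\sum_{a\in\Z^d}m(0,-a)\le\lambda<\infty .
\end{equation}
The left-hand side is the expected total size of the infinite clusters with an endpoint in
$Q_0$. Hence there is almost surely no such cluster, and the same holds for every $Q_b$.
\end{proof}

For $n\ge0$, let $A_n$ be the set of $\x\in\mathbf N$ such that some infinite cluster of
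$g_{2,f}(\x)$ has three consecutive points $u,v,w$ with $r_\x(u,w)\le n$.

\begin{prop}\label{prop-rank}
We have $\P(\X\in A_n)=0$ for all $n\ge0$.
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An infinite cluster has three consecutive points, and ranks are finite. So percolation
implies $\X\in\bigcup_{n}A_n$, which has probability zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rank}]
Applying deletion-tolerance to the $j$-th closest point to the origin, for each $j\ge1$,
we see that for measurable $A\subset\mathbf N$,
\begin{equation}\label{eq-delete}
\P(\X\in A)=0\quad\Longrightarrow\quad
\P(\X\setminus t\in A\text{ for some }t\in X)=0 .
\end{equation}

We use induction on $n$, starting from $A_0=\varnothing$. Let $n\ge1$ and consider the
event $\{\X\in A_n\}$, with $u,v,w$ as in the definition of $A_n$. By
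Lemma~\ref{lem-twosided}, their cluster almost surely has the form $\dots,t,u,v,w,\dots$.
The two points that $u$ prefers most are its neighbors $t$ and $v$, so $u$ prefers $t$ to
$w$. Therefore
\[ r_{\X\setminus t}(u,w)=r_\X(u,w)-1\le n-1 . \]
Deleting $t$ increases no rank, so the infinite path $u,v,w,\dots$ is still present in
$g_{2,f}(\X\setminus t)$. Thus $\X\setminus t\in A_{n-1}$, and we obtain
\[ \P(\X\in A_n)\le\P(\X\setminus t\in A_{n-1}\text{ for some }t\in X). \]
The right-hand side vanishes by the induction hypothesis and \eqref{eq-delete}.
\end{proof}

\section{Discussion, an extension and an example}\label{sec-discussion}

Nothing in this section is used in the proof above.

\subsection{Relation to the original proof}

Besides Lemma~\ref{lem-twosided}, the proof in \cite{JT23} has two parts.

The first is the construction of a dead end. One takes the degree-two point $z$ of an
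infinite cluster that is closest to the origin, and locates the third point of that
cluster in the list of $z$. A case distinction selects a neighbor of $z$ that is not
adjacent to this third point. The selected neighbor is removed, together with all points
ranked between the two neighbors and the third point. One then checks that $z$ acquires no
new edge. We need no such construction, because membership in $A_n$ only requires certain
edges to be present. It does not matter which new edges a deletion creates.

The second is the extension of deletion-tolerance from one point to random finite
subprocesses, which is \cite[Theorem~1.1]{HS13} adapted to general mark spaces. Holroyd
and Soo prove it by an induction on the number of deleted points. Here the induction on
the rank makes it unnecessary, and only the definition of deletion-tolerance is used.

\subsection{Infinite ranks}\label{sec-ranks}

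Ranks can be infinite, for example when $f(s,q)=q$ and the marks are i.i.d.\ uniform on
$\{0,1\}$. The listing of neighbors used in \cite{JT23} then does not exist, but
Definition~\ref{defn-graph} still makes sense, and Lemma~\ref{lem-twosided} and
\eqref{eq-delete} hold with the same proofs.

\begin{prop}
Theorem~\ref{thm-main} remains true if infinite ranks are allowed.
\end{prop}

\begin{proof}
Almost every realization $\x$ of $\X$ has the following two properties.
\begin{enumerate}
\item[(i)] In $\x$, and in every configuration obtained from it by finitely many
deletions, all infinite clusters are two-sided paths.
\item[(ii)] For each $z\in x$, only finitely many $u\in x$ satisfy $r_\x(u,z)\le2$.
\end{enumerate}
Property (i) follows from Lemma~\ref{lem-twosided} by iterating \eqref{eq-delete}. For
(ii), let $m(a,b)$ be the expected number of pairs of points $u\in Q_a$, $z\in Q_b$ with
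$r_\X(u,z)\le2$. Then \eqref{eq-transport} holds with $2\lambda$ in place of $\lambda$.

Fix such an $\x$ and suppose that $z$ lies in an infinite cluster. By (i), we can delete
either of the two current neighbors of $z$, as often as we like, and $z$ stays on a
two-sided infinite path. Its neighbors are always the two remaining points that it prefers
most. In particular, for every $j\ge1$ there is a point $u_j$ with $r_\x(z,u_j)=j$.

Given $i<k$, delete the points $u_j$ with $j<k$, $j\ne i$, in increasing order of $j$.
Each is a neighbor of $z$ when it is deleted. Afterwards $u_k,z,u_i$ are consecutive on a
two-sided infinite path, so $u_k$ gives $z$ rank at most two and prefers $z$ to $u_i$.
This preference depends only on the three marked points involved. As $i<k$ was arbitrary,
$u_k$ prefers $z$ to each of $u_1,\dots,u_{k-1}$ in $\x$, and so the deletions did not
change the rank that $u_k$ gives to $z$. Hence $r_\x(u_k,z)\le2$ for all $k\ge2$,
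contradicting (ii).
\end{proof}

\subsection{Stationarity of the marks}\label{sec-marks}

The wording of \cite[Theorem~2.5]{JT23} mentions only the stationarity of $X$. The
following example shows that the marks must be included, whether $f$ is required to be
nondecreasing or nonincreasing in the distance.

\begin{example}
Let $X$ be a PPP of intensity one on $\R$, and let $I_n=[c_n,c_n+n)$, $n\ge1$, be disjoint
intervals. Independently of $X$, let $\xi=(\xi_n)_{n\ge1}$ be independent
$\{0,1\}$-valued variables with $\P(\xi_n=0)=2^{-n}$. If $\xi_n=1$ and
$X\cap I_n\neq\varnothing$, give the mark $n$ to the leftmost point $z_n$ of $X\cap I_n$.
Give the mark $0$ to all other points, and call the result $\X=\Phi(X,\xi)$. By the
Borel--Cantelli lemma, almost surely $z_n$ exists for all large $n$.

To see that $\X$ is deletion-tolerant, let $\xi^0=\xi$, and for $n\ge1$ let $\xi^n$ be
$\xi$ with its $n$-th entry set to zero. If $t$ has mark $n\ge0$, then
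$\X\setminus t=\Phi(X\setminus\{t\},\xi^n)$. Suppose that $\P(\X\in A)=0$. The law of
$\xi^n$ is absolutely continuous with respect to that of $\xi$, so
$\P(\Phi(X,\xi^n)\in A)=0$. The Mecke formula \cite[Theorem~4.1]{LP17} gives
$\E\sum_{t\in X}h(X\setminus\{t\})=\int_\R\E[h(X)]\,\mathrm dt$ for measurable $h\ge0$.
Applied conditionally on $\xi$, for each $n$, it shows that almost surely
$\X\setminus t\notin A$ for all $t\in X$.

Now consider the following two choices, in which the \emph{value} of $w$ seen from $u$ is
$f(\|w-u\|,q_w)$.
\begin{enumerate}
\item[(a)] \emph{Increasing $f$.} Take $c_n=n^3$, $f(s,0)=1+s$ and $f(s,n)=s/(4n^2)$ for
$n\ge1$. Seen from $z_n$, as $n\to\infty$, the points $z_{n\pm1}$ have value $3/4+o(1)$,
all other $z_m$ have value at least $3/2-o(1)$, and points with mark $0$ have value at
least $1$. Ranks are finite because the values seen from any fixed point tend to infinity.
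\item[(b)] \emph{Nonincreasing $f$.} Take $c_n=(-2)^n$. Let $f(s,n)=1/n$ if $n\ge1$ and
$s\ge\frac54 2^n$, and let $f(s,n)=2$ otherwise. Seen from $z_n$ with $n$ large, the
points $z_{n\pm1}$ have value $1/(n\pm1)$, the $z_m$ with $m\le n-2$ have value at least
$1/(n-2)$, and all other points have value $2$. Ranks are finite because, seen from any
fixed point, all but finitely many points have value $2$, and these are ordered by distance.
\end{enumerate}
In both cases $z_n$ is adjacent to $z_{n+1}$ for all large $n$, so $g_{2,f}(\X)$
percolates almost surely.
\end{example}

\end{document}
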